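\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Minimax Denoising of Linear Recurrences using Weighted Dynamic Mode Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
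\maketitle

\begin{abstract}
A sequence that solves an unknown linear recurrence of order $k$ is observed at $n$ time steps in complex Gaussian noise of variance $\sigma^2$. Nemirovski asked how accurately it can be estimated, and whether a tractable estimator reaches that accuracy. The best previous upper and lower bounds differ by up to three logarithmic factors. We close this gap. We give a deterministic polynomial-time estimator whose total squared error is $O(\sigma^2[k\log(en/k)+\log(1/\delta)])$ with probability $1-\delta$, which is optimal for all $k$ and $n$. Nothing is assumed about the characteristic roots or the amplitudes. For $p$ time series that share a recurrence, the same estimator attains the optimal rate $\sigma^2k[p+\log(en/k)]$, and a variant adapts to unknown $k$. We also find the leading constant of the scalar minimax risk, which is $(1+o(1))\sigma^2k\log(n/k)$ as $n/k\to\infty$. Our starting point comes from the analysis of Dynamic Mode Decomposition (DMD) as a source separation method: a time shift is a circular shift plus a boundary term. The estimator alternates a piecewise truncated SVD with a weighted DMD regression in which that boundary term is a free parameter.
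\end{abstract}

\section{Introduction}

In the 1990s, A.~Nemirovski posed two questions about sequences that solve an unknown homogeneous linear recurrence of a given order \cite{nem92,nem00}. How well can such a sequence be recovered from noisy samples? Can this be done by a tractable estimator? We follow the formulation of these questions in \cite{ostrovskii}.

The sequences in question include all sums of damped, growing and polynomially modulated sinusoids. Their multivariate versions are the outputs of autonomous linear systems, which is the model fitted by Dynamic Mode Decomposition (DMD) \cite{rowley,schmid}. The difficulty is that the characteristic roots may lie anywhere in the plane and may collide, while the amplitudes may be huge and nearly cancel. The roots then cannot be estimated, although the sequence can.

\subsection{Previous work on denoising under an unknown recurrence}

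Let $k$ be the order and $n$ the number of samples. We quote total squared errors in units of the noise variance, at confidence $1-\delta$. Juditsky and Nemirovski fitted a linear filter to the data by convex programming, and obtained an error polynomial in $k$ and $\log(n/\delta)$ when the roots lie on the unit circle \cite{jn}. Harchaoui et al.\ improved the polynomial \cite{hjno15} and later allowed arbitrary roots, with a quadratic dependence on $k$ \cite{hjno19}. The best result that we know of is due to Ostrovskii \cite{ostrovskii}, whose tractable estimator has error
\begin{equation}\label{eq:old}
O\big([k\log(en)+\log(1/\delta)]\cdot\log^2(ek)\cdot\log(en/k)\big).
\end{equation}
The lower bound recorded there, of order $k\log(en/k)+\log(1/\delta)$, comes from sums of $k$ sinusoids on the Fourier grid. For $k=\sqrt n$, say, the two differ by a factor of order $\log^3 n$.

Other work changes the problem. Tang et al.\ obtained an error of order $k\log n$ for undamped sinusoids with separated frequencies \cite{tang}. Fourier interpolation algorithms need no separation \cite{ckps,cai}, but they bound the error by the total energy of the noise, which here is of order $n$. In the DMD literature, Hemati et al.\ reduce the bias caused by noise through total least squares \cite{hemati}, and Askham and Kutz fit the trajectory by local nonconvex optimization \cite{askham}.

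Our approach grows out of the work of Prasadan and Nadakuditi \cite{pn}, who proved that DMD unmixes latent time series, and mixtures of cosines in particular. Their analysis writes the shifted data matrix as a circular shift of the unshifted one plus a boundary term. They bound that term under an incoherence assumption. We keep it as an unknown of the DMD regression, so that it may be arbitrarily large.

\subsection{Our main finding: an unknown recurrence costs no more than sparsity}

Suppose that we observe
\begin{equation}\label{eq:lds}
\mathbf y_t=H\bs_t+\sigma\boldsymbol\xi_t\in\CC^p,\qquad \bs_{t+1}=A\bs_t\in\CC^k,\qquad t=0,\dots,n-1,
\end{equation}
where $A$, $H$ and $\bs_0$ are unknown and arbitrary, and the noise is standard complex Gaussian. Nemirovski's problem is the case $p=1$. Define
\begin{equation}\label{eq:psi}
\psi(k)=k\,[\,p+\log(en/k)\,].
\end{equation}
We show that the trajectory $(H\bs_t)$ can be estimated in polynomial time with total squared error $O(\sigma^2[\psi(k)+\log(1/\delta)])$, and that no estimator does better. For $p=1$ this removes every excess factor from (\ref{eq:old}). For $p>1$ it shows that the logarithmic price of not knowing the dynamics is paid once, and not once per channel.

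We also show that for $p=1$ the minimax risk is asymptotic to $\sigma^2k\log(n/k)$. Thus the whole class is as easy to estimate as its subset of grid sinusoids, even in the leading constant.

\subsection{New insight: the Fourier transform of a trajectory turns only a few times}

Let $S=[\bs_0\ \cdots\ \bs_{n-1}]$ and let $P$ be the circular shift. The decomposition of \cite{pn} reads $AS=SP+\Delta$, where only the last column of $\Delta$ is non-zero. The Fourier transform diagonalizes $P$. Hence the Fourier coefficient $\bz$ of $S$ at an $n$th root of unity $\omega$ satisfies
\[
(A-\omega I)\,\bz=n^{-1/2}(\bs_n-\bs_0).
\]
The transform of the trajectory therefore samples a rational curve whose poles are the DMD eigenvalues. This fact is known in system identification \cite{pintelon} and in exponential fitting \cite{espira}.

What we use is the shape of that curve. Wherever the poles lie, its norm has $O(k)$ monotone pieces and its direction travels a total angle $O(k)$. The transformed data matrix is thus close to rank one on each of $O(k)$ frequency bands. Dynamic programming and a truncated SVD recover it up to the optimal noise term plus a small fraction of its norm.

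\subsection{New insight: a weighted DMD that cannot stall}

To remove that last fraction we repeat the procedure on the residual. The residual has the required shape only if the current estimate itself solves a recurrence of order $O(k)$, so the estimate must be rounded to such a solution at each step.

The classical heuristic for this task alternates between fitting a recurrence polynomial $q$ and weighting the frequencies by $1/|q|^2$ \cite{sk,sm}. We replace $|q|^2$ by a sum of squares over a whole basis of polynomials, orthonormal for the DMD residual. The update then becomes monotone in the weights, and we prove that it reaches a good fit in $O(n\log n)$ steps.

\subsection{Connection with other algorithms}

Table \ref{tab:algorithms} compares the guarantees. Following a truncated SVD by DMD is the pattern of the tSVD-DMD algorithm of \cite{pn}; here the SVD is local in frequency and the pair of steps is iterated. Alternating a step that captures most of the residual with a step that restores the model is the head-and-tail scheme of Hegde et al.\ \cite{his}. A sum of squares over an orthonormal basis is a reciprocal Christoffel function. Ostrovskii uses such a function, built from the true recurrence, to show that a good filter exists \cite{ostrovskii}, whereas ours is computed from the data. Our analysis of the weights by leverage scores is in the spirit of Forster's scaling \cite{forster}.

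\begin{table}[htb]
\small\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Algorithm & Roots & Squared error$/\sigma^2$\\ \hline
Atomic norm \cite{tang} & unit circle, separated & $k\log n$\\ \hline
Adaptive filter \cite{hjno19}, as stated in \cite{ostrovskii} & arbitrary & $(k^2+k\log n)\log(n/k)$\\ \hline
Adaptive filter \cite{ostrovskii} & arbitrary & $k\log(en)\log^2(ek)\log(en/k)$\\ \hline
Algorithm \ref{alg:main} & arbitrary & $k\log(en/k)$ (optimal)\\ \hline
\end{tabular}
\caption{Orders of the error of tractable estimators, for $p=1$ and constant confidence.}
\label{tab:algorithms}
\end{table}

\subsection{Organization}

Section \ref{sec:model} sets up the model and moves it to the frequency domain. Sections \ref{sec:wdmd} and \ref{sec:psvd} describe the two steps of the algorithm. Section \ref{sec:guarantee} states its guarantees, Section \ref{sec:constant} gives the exact minimax constant, and Section \ref{sec:conclusions} concludes. All longer proofs are in the appendices.

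\subsubsection{Summary of Theorems}

Theorem \ref{thm:det} bounds the error and the running time for an arbitrary noise matrix. Theorem \ref{thm:gauss}, our main result, shows that the error is minimax optimal in Gaussian noise. Corollary \ref{cor:cos} specializes it to mixtures of cosines, and Corollary \ref{cor:adapt} removes the need to know $k$. Theorem \ref{thm:constant} identifies the leading constant.

\section{Model and Setup}\label{sec:model}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\langle\cdot,\cdot\rangle$ and $\dist$ for the associated inner product and distance, and $\sigma_1(\cdot)$ for the largest singular value. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. Columns are indexed by $0,\dots,n-1$.

Let $\cX_k$ be the set of matrices $X=[\bx_0\ \cdots\ \bx_{n-1}]\in\CC^{p\times n}$ for which some non-zero polynomial $q(\omega)=\sum_{l=0}^kq_l\omega^l$ satisfies
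\begin{equation}\label{eq:rec}
\sum_{l=0}^kq_l\,\bx_{t+l}=0\qquad\text{for } 0\le t\le n-1-k.
\end{equation}
These sets increase with $k$, and $\cX_k=\CC^{p\times n}$ for $k\ge n$. By the Cayley--Hamilton theorem, $\cX_k$ contains every noiseless trajectory of (\ref{eq:lds}). Our goal is to estimate $X$ from
\begin{equation}\label{eq:model}
Y=X+N.
\end{equation}
In the \emph{Gaussian model}, $N=\sigma\Xi$, where the real and imaginary parts of the entries of $\Xi$ are independent centered Gaussians of variance $1/2$.

\subsection{The Circular Shift and the Boundary Term}

Let $\omega_j=e^{2\pi\mathrm ij/n}$, and let $\Phi$ be the unitary matrix with entries $\Phi_{tj}=n^{-1/2}\omega_j^{-t-1}$. Let $P$ be the permutation matrix for which column $t$ of $XP$ is $\bx_{(t+1)\bmod n}$. Then $P\Phi=\Phi\,\mathrm{diag}(\omega_j)$.

Let $\cR_k$ be the set of matrices $Z=[\bz_0\ \cdots\ \bz_{n-1}]$ such that
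\begin{equation}\label{eq:rat}
q(\omega_j)\,\bz_j=\ba(\omega_j)\qquad\text{for all } j,
\end{equation}
for some scalar polynomial $q\ne0$ and some $\CC^p$-valued polynomial $\ba$, both of degree at most $k$. We allow $q$ to vanish at some of the $\omega_j$. Multiplying denominators shows that $\cR_k\pm\cR_l\subseteq\cR_{k+l}$.

\begin{lemma}[Recurrences and rational functions]\label{lem:shift}
For $k\ge1$ we have $\cX_k\Phi\subseteq\cR_k\subseteq\cX_{k+1}\Phi$.
\end{lemma}
\begin{proof}
For $k\ge n$ all three sets are $\CC^{p\times n}$, by interpolation. For $k\le n$, the first $n-k$ columns of $Xq(P)$ are the sums in (\ref{eq:rec}). So (\ref{eq:rec}) says that $Xq(P)=\Delta$, where $\Delta$ is supported on the last $k$ columns. Column $j$ of $Xq(P)\Phi$ is $q(\omega_j)$ times column $j$ of $X\Phi$. The last $k$ rows of $\sqrt n\,\Phi$ are $(\omega_j^{k-1})_j,\dots,(\omega_j^0)_j$. Hence (\ref{eq:rec}) holds if and only if $X\Phi$ satisfies (\ref{eq:rat}) with $\deg\ba\le k-1$. Apply this equivalence with $k$ and with $k+1$.
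\end{proof}

\section{A Generalization: Weighted DMD}\label{sec:wdmd}

Fix $Z\in\CC^{p\times n}$ and positive weights $\mu=(\mu_j)$. For a polynomial $q$ of degree less than $4k$, define
\begin{equation}\label{eq:K}
K_\mu(q)=\min_{\deg\ba<4k}\ \sum_j\mu_j\,\|q(\omega_j)\bz_j-\ba(\omega_j)\|^2.
\end{equation}
This is a positive semidefinite Hermitian form in $q$. If $Z=X\Phi$ and $\mu\equiv1$, it equals the minimum of $\|Xq(P)-\Delta\|^2$ over boundary terms $\Delta$ with $4k$ columns. This is the prediction error that the companion-matrix form of DMD minimizes. General weights apply a circular filter to the residual.

If $K_\mu$ is singular, then $Z\in\cR_{4k-1}$. Otherwise $K_\mu$ is positive definite for all positive weights. In that case let $q^{(1)},\dots,q^{(4k)}$ be an orthonormal basis for $K_\mu$, and let $\ba^{(l)}$ be the minimizer in (\ref{eq:K}) for $q^{(l)}$. By the Cauchy--Schwarz inequality,
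\begin{equation}\label{eq:F}
F_j(\mu):=\min_{q(\omega_j)=1}K_\mu(q)=\Big(\sum_l|q^{(l)}(\omega_j)|^2\Big)^{-1}.
\end{equation}
The first expression shows that $F_j$ is non-decreasing in every weight. We combine the $4k$ fits into
\begin{equation}\label{eq:fit}
\bz_j'=F_j(\mu)\sum_l\overline{q^{(l)}(\omega_j)}\;\ba^{(l)}(\omega_j).
\end{equation}

\begin{algorithm}[htb]
\caption{Weighted DMD}\label{alg:wdmd}
\begin{algorithmic}[1]
\REQUIRE $Z\in\CC^{p\times n}$, an order $k$, a radius $\rho>0$.
\STATE Set $\mu\equiv1$ and $\lambda=4\rho^2/k$. If $K_\mu$ is singular, return $Z$.
\FOR{$\lfloor10n\log_2n\rfloor+1$ rounds}
\STATE Compute $B=\{j:F_j(\mu)>2\lambda\mu_j\}$.
\STATE If $|B|\le3k$, return the matrix with columns $\bz_j$ for $j\in B$ and (\ref{eq:fit}) for $j\notin B$.
\STATE Double $\mu_j$ for every $j\in B$.
\ENDFOR
\STATE Report failure.
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Rounding]\label{prop:round}
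a) If Algorithm \ref{alg:wdmd} returns $Z'$, then $Z'\in\cR_{11k-2}$ and $\|Z'-Z\|\le6\rho$.

\noindent
b) If $\|Z-R\|\le\rho$ for some $R\in\cR_k$, then Algorithm \ref{alg:wdmd} does not fail.
\end{proposition}

Applied directly to the data, this would give a squared error of order $\sigma^2pn$, no better than returning $Y$. The noise has to be removed by a separate step.

\section{The Piecewise Truncated SVD}\label{sec:psvd}

Fix $\epsilon=1/52$. Given an interval $I$ of indices, number its elements $1,\dots,|I|$ from the left, and group element $i$ according to the value of $\lfloor\log i/\log(1+\epsilon^2)\rfloor$. Do the same from the right. The parts of the common refinement of these two partitions are the \emph{cells} of $I$. There are at most $C\log(e|I|)$ of them. Geometric partitions of this kind were introduced by Birg\'e for monotone densities \cite{birge}.

Let $\cS_m$ be the set of $W\in\CC^{p\times n}$ whose columns can be split into at most $m$ intervals $I$ such that each submatrix has the form
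\[
W_I=\bv\bg^T,\qquad \bv\in\CC^p,\quad \bg\in\RR^I\text{ constant on each cell of } I.
\]
For $m\ge n$ we have $\cS_m=\CC^{p\times n}$.

\begin{proposition}[Shape]\label{prop:shape}
Every $Z\in\cR_k$ satisfies $\dist(Z,\cS_{884k})\le\|Z\|/26$.
\end{proposition}

A nearest point of $\cS_m$ to any matrix $Z$ can be computed exactly. View $Z_I$ as a real matrix with $2p$ rows, and let $\Pi_I$ be the projector that averages over the cells of $I$. The best $W_I$ is the rank-one truncated SVD of $Z_I\Pi_I$, and its squared error is $\|Z_I\|^2-\sigma_1(Z_I\Pi_I)^2$. After these $O(n^2)$ numbers are computed, dynamic programming finds the best partition in $O(mn^2)$ steps. The resulting $W$ satisfies $\|W\|\le\|Z\|$.

\begin{algorithm}[htb]
\caption{Piecewise SVD--DMD}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $Y\in\CC^{p\times n}$, an order $1\le k\le n$, a level $\sigma>0$.
\STATE Set $m=\min\{n,10608k\}$, $T=\lceil\log_2(2+\|Y\|/\sigma)\rceil$ and $Z_0=0$.
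\FOR{$i=0,\dots,T-1$}
\STATE Let $W_i$ be a nearest point of $\cS_m$ to $Y\Phi-Z_i$, and set $U_i=Z_i+W_i$.
\STATE Run Algorithm \ref{alg:wdmd} on $(U_i,k,\rho)$ for $\rho=\sigma,2\sigma,4\sigma,\dots$, and let $Z_{i+1}$ be the first matrix returned.
\ENDFOR
\STATE Return $\widehat X=Z_T\Phi^*$.
\end{algorithmic}
\end{algorithm}

\section{Performance Guarantee}\label{sec:guarantee}

\subsection{Technical Assumptions}

We assume the following.
\begin{enumerate}
\item The noise level $\sigma$ is known.
\item Arithmetic operations, square roots and SVDs are carried out exactly, and the $\omega_j$ are given.
\end{enumerate}

\begin{remark}
There is no condition on the signal. In particular, the matrix $A$ in (\ref{eq:lds}) may be unstable or defective, and $H$ may be arbitrarily ill-conditioned. The signal-to-noise ratio affects only the running time, through the logarithm $T$.
\end{remark}

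\subsection{Deterministic Noise}

For a set $\cS$ of matrices, define
\begin{equation}\label{eq:nu}
\nu_{\cS}(N)=\sup_{W\ne W'\in\cS}\frac{\re\langle N,W-W'\rangle}{\|W-W'\|},
\end{equation}
with $\nu_{\cS}=0$ if $\cS$ is a single point. We always have $0\le\nu_\cS(N)\le\|N\|$.

\begin{theorem}[Arbitrary noise]\label{thm:det}
Let $X$ and $N$ in (\ref{eq:model}) be arbitrary, and let $m$ and $T$ be as in Algorithm \ref{alg:main}.

\noindent
a) The output $\widehat X$ lies in $\cX_{11k}$, and
\begin{equation}\label{eq:det}
\|\widehat X-X\|\le55\dist(X,\cX_k)+54\,\nu_{\cS_m}(N\Phi)+14\sigma.
\end{equation}

\noindent
b) The algorithm uses $O(T^2pn^2k^2\log(en))$ arithmetic operations and $O(Tn^2)$ SVDs of real matrices of size $2p\times O(\log(en))$.
\end{theorem}

\subsection{Gaussian Noise}

\begin{theorem}[The minimax rate in polynomial time]\label{thm:gauss}
Consider the Gaussian model, with $p\ge1$, $1\le k\le n$ and $\psi$ as in (\ref{eq:psi}).

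\noindent
a) For every $X\in\CC^{p\times n}$ and $0<\delta<1$, with probability at least $1-\delta$, the output of Algorithm \ref{alg:main} satisfies
\begin{equation}\label{eq:main}
\|\widehat X-X\|^2\le C\dist(X,\cX_k)^2+C\sigma^2\,[\psi(k)+\log(1/\delta)].
\end{equation}

\noindent
b) For every estimator $\widetilde X$ and $0<\delta\le1/4$, there is an $X\in\cX_k$ for which, with probability greater than $\delta$,
\[
\|\widetilde X-X\|^2\ge c\,\sigma^2\,[\psi(k)+\log(1/\delta)].
\]
\end{theorem}

The new part is a). Part b) is the standard lower bound for sparse vectors, and we include its proof for completeness. That proof uses only sums of $k$ grid sinusoids. The rate is therefore the same for every class between those sums and $\cX_k$, including the class of \cite{ostrovskii} and the trajectories of (\ref{eq:lds}).

\subsection{Application of Theorem \ref{thm:gauss}: Noisy Mixtures of Cosines}

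A damped cosine is a sum of two geometric sequences, and $\psi(2k)\le2\psi(k)$. We obtain the following.

\begin{corollary}[Mixtures of cosines]\label{cor:cos}
Let $2k\le n$ and $\bx_t=\sum_{i=1}^k\mathbf h_i\,e^{-\gamma_it}\cos(\theta_it+\phi_i)$, with arbitrary $\mathbf h_i\in\CC^p$ and real $\gamma_i,\theta_i,\phi_i$. In the Gaussian model, Algorithm \ref{alg:main} with order $2k$ has squared error at most $C\sigma^2[\psi(k)+\log(1/\delta)]$ with probability at least $1-\delta$.
\end{corollary}

The unmixing bounds of \cite{pn} deteriorate as two frequencies approach each other, since they concern the individual vectors $\mathbf h_i$. Corollary \ref{cor:cos} shows that the mixture itself can be recovered at the optimal rate whatever the gaps are.

\subsection{Extension of Theorem \ref{thm:gauss}: Unknown Order}

We split the observation by adding noise, as in \cite{nem00}. Draw an independent copy $\Xi'$ of $\Xi$ and set $Y_\pm=Y\pm\sigma\Xi'$. Run Algorithm \ref{alg:main} on $Y_+$, at level $\sqrt2\sigma$, for each $k=1,\dots,n$. Let $\widehat X_{\rm ad}$ be the output that is nearest to $Y_-$.

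\begin{corollary}[Adaptation]\label{cor:adapt}
In the Gaussian model, for every $X\in\CC^{p\times n}$, with probability at least $1-\delta$,
\[
\|\widehat X_{\rm ad}-X\|^2\le C\min_{1\le k\le n}\big[\dist(X,\cX_k)^2+\sigma^2\psi(k)\big]+C\sigma^2\log(1/\delta).
\]
\end{corollary}

\section{The Leading Constant}\label{sec:constant}

For scalar sequences, Nemirovski's first question has an asymptotically exact answer.

\begin{theorem}[Exact asymptotic risk]\label{thm:constant}
In the Gaussian model with $p=1$, as $n/k\to\infty$,
\[
\inf_{\widetilde X}\sup_{X\in\cX_k}\EE\|\widetilde X-X\|^2=(1+o(1))\,\sigma^2k\log(n/k).
\]
\end{theorem}

The estimator behind Theorem \ref{thm:constant} starts from Algorithm \ref{alg:main} and refines its output over an exponentially large net. Unlike the estimators of Section \ref{sec:guarantee}, it is not claimed to run in polynomial time.

\section{Conclusions}\label{sec:conclusions}

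We have determined the minimax rate for estimating a solution of an unknown linear recurrence, for every order, sample size and number of channels, and we have attained it in polynomial time. Treating the boundary term of the circular shift as an unknown turns trajectories into rational curves. The shape of these curves controls the noise, and weighted DMD keeps the iterates rational.

Several questions remain. We do not know whether the constant in Theorem \ref{thm:constant} can be reached in polynomial time. Our estimate has order at most $11k$, and we do not know whether order $k$ is possible at the same rate and in polynomial time. Finally, our constants were chosen to keep the proofs short and are far too large for practice. We have run no simulations, and the behavior of the algorithm with moderate constants deserves a numerical study.

\appendix

\section{Proof of Proposition \ref{prop:round}}

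If $K_\mu$ is singular, the algorithm returns $Z\in\cR_{4k-1}$ and both claims hold. We assume from now on that it is not. This forces $n>4k$, since otherwise $\ba$ can interpolate and $K_\mu=0$.

\subsection{The Output}

On the unit circle, the functions
\[
\omega^{4k-1}\sum_l\overline{q^{(l)}(\omega)}\,q^{(l)}(\omega)\qquad\text{and}\qquad\omega^{4k-1}\sum_l\overline{q^{(l)}(\omega)}\,\ba^{(l)}(\omega)
\]
agree with polynomials of degree at most $8k-2$. The first has no zero there, because the span of the $q^{(l)}$ contains the constants. By (\ref{eq:F}) and (\ref{eq:fit}), this pair satisfies (\ref{eq:rat}) for $Z'$ at every $j\notin B$. After both are multiplied by $\prod_{j\in B}(\omega-\omega_j)$, they satisfy it at every $j$. Hence $Z'\in\cR_{11k-2}$.

Let $\mathbf r_{lj}=q^{(l)}(\omega_j)\bz_j-\ba^{(l)}(\omega_j)$, so that $\sum_j\mu_j\|\mathbf r_{lj}\|^2=1$ for each $l$. For $j\notin B$,
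\[
\bz_j-\bz_j'=F_j(\mu)\sum_l\overline{q^{(l)}(\omega_j)}\,\mathbf r_{lj}.
\]
The Cauchy--Schwarz inequality and (\ref{eq:F}) give
\[
\|\bz_j-\bz_j'\|^2\le F_j(\mu)\sum_l\|\mathbf r_{lj}\|^2\le2\lambda\mu_j\sum_l\|\mathbf r_{lj}\|^2.
\]
Summing over $j$, we obtain $\|Z-Z'\|^2\le2\lambda\cdot4k=32\rho^2$. This proves a).

\subsection{Doubled Indices have Small Leverage}

Write $Z=R+E$ with $\|E\|\le\rho$, and let $(q_\star,\ba_\star)$ satisfy (\ref{eq:rat}) for $R$. Let $O_1$ consist of $k$ indices with the largest values of $\|\be_j\|$, and $O_2$ of $k$ indices with the smallest values of $|q_\star(\omega_j)|$. Let $O=O_1\cup O_2$ and let $G$ be its complement, so that $|G|>2k$. Put
\[
\chi(\omega)=\prod_{j\in O}(\omega-\omega_j),\qquad u=q_\star\chi,\qquad \tau_j=\|\be_j\|^2+\rho^2/n.
\]
Then $\deg u\le3k$. Since $q_\star$ has at most $k$ zeros, $u(\omega_j)\ne0$ for $j\in G$. By the choice of $O_1$,
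\begin{equation}\label{eq:tau}
\rho^2/n\le\tau_j\le2\rho^2/k\quad(j\in G),\qquad\sum_{j\in G}\tau_j\le2\rho^2.
\end{equation}

At any stage of the algorithm, define for $j\in G$
\[
w_j=\mu_j\tau_j|u(\omega_j)|^2>0,\qquad
\ell_j=\max_{h\ne0,\ \deg h<k}\frac{w_j|h(\omega_j)|^2}{\sum_{i\in G}w_i|h(\omega_i)|^2}.
\]
The $\ell_j$ are the diagonal entries of an orthogonal projector of rank $k$, so they sum to $k$.

For $\deg h<k$, the polynomials $q=uh$ and $\ba=\ba_\star\chi h$ are admissible in (\ref{eq:K}). Their residual at index $i$ is $u(\omega_i)h(\omega_i)\be_i$, which vanishes on $O$. Hence $K_\mu(uh)\le\sum_{i\in G}w_i|h(\omega_i)|^2$. Dividing by $|u(\omega_j)h(\omega_j)|^2$ and minimizing over $h$ gives
\[
F_j(\mu)\le\mu_j\tau_j/\ell_j\qquad(j\in G).
\]

Call $j$ \emph{doubled} if $\mu_j>1$. Just before its latest doubling, the weights $\mu'$ satisfied $F_j(\mu')>2\lambda\mu_j'=\lambda\mu_j$. Weights never decrease and $F_j$ is monotone, so $F_j(\mu)>\lambda\mu_j$. Therefore $\ell_j<\tau_j/\lambda$ for every doubled $j\in G$. By (\ref{eq:tau}), each such $\ell_j$ is less than $1/2$, and together they sum to at most $k/2$. Consequently,
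\begin{equation}\label{eq:anchor}
\text{some } i\in G\text{ has }\mu_i=1\text{ and }\ell_i\ge k/(2n).
\end{equation}

\subsection{Bounding the Weights}

The distance between two distinct $n$th roots of unity lies in $[4/n,2]$. So a Lagrange basis polynomial for $d$ of them is bounded by $(n/2)^{d-1}$ on the unit circle. Set $\Gamma=n^{2k-2}$. Let $J\subset G$ consist of $k$ indices with the largest $w_j$, and let $\bar w=\min_{j\in J}w_j$.

Take $i$ from (\ref{eq:anchor}). Interpolation on $J$ gives $|h(\omega_i)|^2\le k\Gamma\sum_{j\in J}|h(\omega_j)|^2$ whenever $\deg h<k$. Thus $\ell_i\le k\Gamma w_i/\bar w$, and so
\[
\bar w\le2n\Gamma w_i.
\]
Now let $j\in G$ be doubled. If $j\notin J$, then $w_j\le\bar w$. If $j\in J$, let $h$ be the Lagrange polynomial on $J$ with $h(\omega_j)=1$. It shows that $1/2>\ell_j\ge w_j/(w_j+n\Gamma\bar w)$. In both cases,
\begin{equation}\label{eq:w}
w_j\le n\Gamma\bar w\le2n^2\Gamma^2w_i.
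\end{equation}

Interpolating $q_\star$ on $O_2\cup\{j\}$, where its largest modulus is at $j$, gives
\[
|q_\star(\omega_i)|\le(k+1)(n/2)^k|q_\star(\omega_j)|\le n^k|q_\star(\omega_j)|.
\]
Also $|\chi(\omega_i)|\le n^{2k}|\chi(\omega_j)|$, and $\tau_i\le2n\tau_j$ by (\ref{eq:tau}). Since $\mu_i=1$ and $n>4$, (\ref{eq:w}) yields
\[
\mu_j\le2n^2\Gamma^2\cdot2n\cdot n^{6k}=4n^{10k-1}\le n^{10k}.
\]
Each index of $G$ is therefore doubled at most $10k\log_2n$ times. A round that does not return doubles more than $3k$ indices, and more than $k$ of them lie in $G$. So there are at most $10n\log_2n$ such rounds, which proves b). \qed

\section{Proof of Proposition \ref{prop:shape}}

We first find the bands, and then approximate the norms of the columns within each band.

\begin{lemma}[Bands]\label{lem:bands}
Let $Z\in\cR_k$. The indices can be split into at most $17k/\epsilon$ intervals with the following property. On each interval, $\|\bz_j\|$ is monotone, and there is a unit vector $\bv$ with $\big\|\bz_j-\|\bz_j\|\bv\big\|\le\epsilon\|\bz_j\|$ for all its indices $j$.
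\end{lemma}
\begin{proof}
Let $(q,\ba)$ satisfy (\ref{eq:rat}). If $\ba\equiv0$, then $Z$ has at most $k$ non-zero columns, and we make each of them an interval. This gives at most $2k+1$ intervals.

Otherwise, call $j$ \emph{exceptional} if $q(\omega_j)=0$ or $\ba(\omega_j)=0$. There are at most $2k$ such indices. We make each of them an interval, using at most $4k$ cuts.

Regard $q$ and $\ba$ as functions of $\theta$, where $\omega=e^{\mathrm i\theta}$, and let $\theta_j=2\pi j/n$. The numerator of the derivative of $\|\ba\|^2/|q|^2$ is a real trigonometric polynomial of degree at most $2k$. Either it vanishes identically, and we ignore it, or it has at most $4k$ zeros in $[0,2\pi)$. Cut between $j$ and $j+1$ whenever $[\theta_j,\theta_{j+1})$ contains one of these zeros or a zero of $q$. After these at most $5k$ cuts, $\|\bz_j\|$ is monotone on every interval.

For adjacent non-exceptional indices, let $\alpha_j$ be the angle between $\bz_j$ and $\bz_{j+1}$ in $\RR^{2p}$. We bound the sum of these angles by Crofton's argument, as in \cite{milnor}. Let $\mathbf u$ be uniform on the unit sphere. The signs of $\re\langle\mathbf u,\bz_j\rangle$ and $\re\langle\mathbf u,\bz_{j+1}\rangle$ differ with probability $\alpha_j/\pi$. Since $\bz_j$ is a positive multiple of $(\bar q\ba)(\theta_j)$, each such sign change gives a zero of $\re\langle\mathbf u,\bar q\ba\rangle$ in $(\theta_j,\theta_{j+1})$. This function is a real trigonometric polynomial of degree at most $k$, so there are at most $2k$ sign changes. Taking expectations gives $\sum_j\alpha_j\le2\pi k$.

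Scan each interval from the left, and start a new one as soon as the angles accumulated since the last start exceed $\epsilon$. This adds at most $2\pi k/\epsilon$ cuts. Let $\bv$ be the direction of the first column of each interval, or any unit vector if that column is zero. The number of intervals is at most $1+9k+2\pi k/\epsilon\le17k/\epsilon$.
\end{proof}

\begin{lemma}[Monotone profiles]\label{lem:birge}
If $\bg\in\RR^I$ is non-negative and monotone, then $\|\bg-\Pi_I\bg\|\le\epsilon\|\bg\|$.
\end{lemma}
\begin{proof}
By symmetry, assume that $g_1\ge\dots\ge g_{|I|}$, and set $g_{|I|+1}=0$. A group $\{a,\dots,b\}$ of the partition from the left has $b-a\le\epsilon^2a$. Replacing $\bg$ by the constant $g_b$ on this group gives a squared error of at most
\[
(b-a)(g_a-g_b)^2\le\epsilon^2a\,(g_a^2-g_b^2)\le\epsilon^2\sum_{i=a}^{b-1}i\,(g_i^2-g_{i+1}^2).
\]
The sum over all groups is at most $\epsilon^2\sum_{i=1}^{|I|}i(g_i^2-g_{i+1}^2)=\epsilon^2\|\bg\|^2$. The replacement is constant on cells, and $\Pi_I\bg$ is the nearest such vector to $\bg$.
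\end{proof}

On each interval $I$ of Lemma \ref{lem:bands}, let $g_j=\|\bz_j\|$ and $W_I=\bv(\Pi_I\bg)^T$. The two lemmas give $\|Z_I-W_I\|\le2\epsilon\|Z_I\|$. Since $17/\epsilon=884$ and $2\epsilon=1/26$, the proposition follows. \qed

\section{Proof of Theorem \ref{thm:det}}

We use the basic inequality for least squares in the following form.

\begin{lemma}\label{lem:ls}
If $\widehat W$ is a nearest point of $\cS$ to $V+N$, then $\|\widehat W-V\|\le\dist(V,\cS)+2\nu_\cS(N)$.
\end{lemma}
\begin{proof}
Let $W\in\cS$, $a=\|\widehat W-V\|$ and $b=\|W-V\|$. Expanding $\|V+N-\widehat W\|^2\le\|V+N-W\|^2$ gives
\[
a^2-b^2\le2\re\langle N,\widehat W-W\rangle\le2\nu_\cS(N)(a+b).
\]
Hence $a\le b+2\nu_\cS(N)$.
\end{proof}

\subsection{The Error}

Fix any $R\in\cR_k$, and write
\[
b=\|X\Phi-R\|,\qquad\nu=\nu_{\cS_m}(N\Phi),\qquad e_i=\|Z_i-R\|,\qquad d_i=\|U_i-R\|.
\]
By Proposition \ref{prop:round}a), every $Z_i$ lies in $\cR_{11k-2}$, so $R-Z_i\in\cR_{12k}$. Since $884\cdot12=10608$, Proposition \ref{prop:shape} gives $\dist(X\Phi-Z_i,\cS_m)\le b+e_i/26$. Lemma \ref{lem:ls} with $V=X\Phi-Z_i$ then bounds $\|U_i-X\Phi\|$ by $b+e_i/26+2\nu$. Thus
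\begin{equation}\label{eq:d}
d_i\le e_i/26+2(b+\nu).
\end{equation}
By Proposition \ref{prop:round}b), line 4 of Algorithm \ref{alg:main} stops at some $\rho\le\max\{\sigma,2d_i\}$. By part a) of that proposition,
\begin{equation}\label{eq:contract}
e_{i+1}\le d_i+6\rho\le13d_i+6\sigma\le e_i/2+26(b+\nu)+6\sigma.
\end{equation}
Iterating, we get $e_T\le2^{-T}e_0+52(b+\nu)+12\sigma$.

To bound $e_0=\|R\|$, note that $\|U_0\|=\|W_0\|\le\|Y\|$. So $e_0\le\|Y\|+d_0$, and (\ref{eq:d}) gives $e_0\le2\|Y\|+4(b+\nu)$. Since $2^T\ge2+\|Y\|/\sigma$, we conclude that $e_T\le54(b+\nu)+14\sigma$.

Finally, $\|\widehat X-X\|\le e_T+b$. Taking the infimum over $R\in\cX_k\Phi$, which Lemma \ref{lem:shift} permits, proves (\ref{eq:det}). The same lemma gives $\widehat X\in\cX_{11k}$.

\subsection{The Running Time}

The iterates depend only on $Y$, so we may apply (\ref{eq:d}) and (\ref{eq:contract}) with $X=R=0$ and $N=Y$. Then $b=e_0=0$ and $\nu\le\|Y\|$, which gives $\|U_i\|\le4\|Y\|+\sigma$. Hence line 4 tries $O(T)$ radii.

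Each trial has $O(n\log(en))$ rounds. A round projects $4kp$ vectors of length $n$ onto a common subspace of dimension at most $4k$, forms the Gram matrix of $K_\mu$, and factors it. This takes $O(pnk^2)$ operations. In line 3, the matrix $Z_I\Pi_I$ is represented by its $O(\log(en))$ normalized cell sums, which are read from prefix sums. Adding these costs over the $T$ iterations proves b). \qed

\section{Proof of Theorem \ref{thm:gauss} and Corollary \ref{cor:adapt}}

\subsection{The Upper Bound}

We use two standard facts \cite{ds}. A $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$, and exceeds its mean by $t$ with probability at most $e^{-t^2/2}$. An $a\times b$ standard real Gaussian matrix has expected largest singular value at most $\sqrt a+\sqrt b$.

The matrix $\Xi\Phi$ has the same law as $\Xi$. Fix two partitions into at most $m\le n$ intervals, and let $W,W'\in\cS_m$ be built on them. By Jensen's inequality, and because $x\log(en/x)$ increases on $[1,n]$, each partition has at most $Cm\log(en/m)$ cells in all.

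The common refinement of the two partitions has at most $2m$ intervals $J$. Let $D_J$ be the number of pieces into which the cells of both partitions cut $J$. Then $\sum_JD_J\le Cm\log(en/m)$.

Viewed as a real matrix, $(W-W')_J$ has rank at most two, and its rows lie in a fixed subspace of dimension $D_J$. Let $G_J$ be the real form of $\sqrt2\,\Xi_J$, restricted to that subspace. The $G_J$ are independent standard Gaussian matrices of size $2p\times D_J$. The nuclear norm of a matrix of rank two is at most $\sqrt2$ times its Frobenius norm, so
\[
\re\langle\Xi,W-W'\rangle\le\sum_J\sigma_1(G_J)\,\|(W-W')_J\|\le f\,\|W-W'\|,
\]
where $f=(\sum_J\sigma_1(G_J)^2)^{1/2}$. The function $f$ is $1$-Lipschitz, and
\[
\EE f^2\le\sum_J\big[(\sqrt{2p}+\sqrt{D_J})^2+1\big]\le C\psi(m).
\]
There are at most $(en/m)^{2m}$ pairs of partitions. By a union bound, with probability at least $1-\delta$,
\[
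\nu_{\cS_m}(\Xi)\le\sqrt{C\psi(m)}+\sqrt{4m\log(en/m)+2\log(1/\delta)}.
\]
Since $k\le m\le10608k$, we have $\psi(m)\le10608\,\psi(k)$. Substituting into (\ref{eq:det}) proves a).

\subsection{The Lower Bound}

If $X\Phi$ has at most $k$ non-zero columns, then $X$ is a sum of $k$ grid sinusoids and lies in $\cX_k$. It suffices to prove the bound separately for each of the terms $kp$, $\log(1/\delta)$ and $k\log(en/k)$.

Fixing the $k$ columns gives a subspace of complex dimension $kp$. Put increasingly wide Gaussian priors on it. By Anderson's lemma, the supremum over $X$ of the probability that $\|\widetilde X-X\|^2>\sigma^2r$ is at least the probability that a $\mathrm{Gamma}(kp,1)$ variable exceeds $r$. This is at least $1/2$ for $r=kp/2$, and at least $\sqrt\delta$ for $r=\frac12\log(1/\delta)$. This handles the first two terms, and also the third when $M=\lfloor n/k\rfloor<2^{20}$.

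For $M\ge2^{20}$, take $k$ disjoint groups of $M$ indices. In the first row of $X\Phi$, place one entry of size $h=\frac12\sigma\sqrt{\log M}$ at a uniformly random position of each group. The mutual information between $X$ and $Y$ is at most $kh^2/\sigma^2=\frac14k\log M$. A fixed guess gets at least half of the positions right with probability at most $2^kM^{-k/2}$. By Fano's inequality, a guess based on $Y$ does so with probability at most
\[
\frac{\frac14k\log M+\log2}{\frac12k\log M-k\log2}\le\frac23.
\]
Guess, in each group, the position whose signal is nearest to $\widetilde X\Phi$. Every wrong guess contributes at least $h^2/2$ to the squared error. So the squared error is at least $\sigma^2k(\log M)/16$ with probability at least $1/3$. This proves b). \qed

\subsection{Unknown Order}

The matrices $Y_+-X$ and $Y_--X$ are independent Gaussian noises of level $\sqrt2\sigma$. Condition on $Y_+$, and let $\cS$ be the set of the $n$ outputs. Then $\nu_\cS(Y_--X)$ is a maximum of at most $n^2$ centered Gaussians of variance $\sigma^2$. It is at most $\sigma\sqrt{2\log(2n^2/\delta)}$ with probability at least $1-\delta/2$.

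Apply Lemma \ref{lem:ls}, and bound $\dist(X,\cS)$ by (\ref{eq:main}) for the minimizing $k$, at confidence $1-\delta/2$. Since $\log(en)\le\psi(k)$ for all $1\le k\le n$, Corollary \ref{cor:adapt} follows. \qed

\section{Proof of Theorem \ref{thm:constant}}

By scaling, let $\sigma=1$. Let $L=\log(n/k)$ be large, and let $\mathbb B(X,r)$ denote a closed ball in $\CC^n$. We rely on the following published results.
\begin{enumerate}
\item For $2k<n$, the set of sequences whose $(n-k)\times(k+1)$ Hankel matrix has rank at most $k$ is an irreducible variety in $\CC^n$ of dimension $2k$ and degree $\binom{n-k}{k}$ \cite{eisenbud}. This set is $\cX_k$.
\item Let $V\subset\CC^n$ be a variety of pure dimension $d$. The $2d$-dimensional volume of $V\cap\mathbb B(X,r)$, divided by $\pi^dr^{2d}/d!$, is at most $\deg V$, and it is at least $1$ if $X\in V$ \cite{chirka}.
\item For a bounded random $X$ observed as $\sqrt\gamma X+\Xi$, the derivative in $\gamma$ of the mutual information is the minimum mean squared error, which is non-increasing in $\gamma$ \cite{gsv}.
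\item In the Gaussian location model with squared loss and a compact parameter set, the minimax risk is attained and equals the supremum of the Bayes risks \cite{johnstone}.
\item The minimax risk for $k$-sparse vectors of $\RR^n$, in Gaussian noise of variance $v$, is $(1+o(1))\,2vk\log(n/k)$ as $k/n\to0$ \cite{djhs,johnstone}.
\end{enumerate}

For the lower bound, let $X\Phi$ be real and $k$-sparse. The real part of $Y\Phi$ is then sufficient, and fact 5 with $v=1/2$ gives $(1+o(1))kL$. The upper bound needs one lemma.

\begin{lemma}\label{lem:net}
Let $\Theta$ be a union of $M$ closed balls of radius $r$. From $X+\gamma^{-1/2}\Xi$, one can estimate every $X\in\Theta$ with risk at most $\gamma^{-1}\log M+r^2$, by an estimator with values in the convex hull of $\Theta$.
\end{lemma}
\begin{proof}
Take any prior on $\Theta$, and let $X'$ be the center nearest to $X$. The mutual information between $X$ and the observation is at most the entropy of $X'$ plus the information conditional on $X'$. These are at most $\log M$ and $\gamma\EE\|X-X'\|^2\le\gamma r^2$. By fact 3, the mutual information is at least $\gamma$ times the Bayes risk. Now apply fact 4, and project the estimator onto the convex hull.
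\end{proof}

With an independent copy $\Xi'$ of $\Xi$, set
\[
Y_1=Y+(L-1)^{1/2}\,\Xi',\qquad Y_2=Y-(L-1)^{-1/2}\,\Xi'.
\]
These are independent observations of $X$, with noise variances $L$ and $L/(L-1)$. Let $X_1$ be the output of Algorithm \ref{alg:main} on $Y_1$, and write $\psi=\psi(k)=k(L+2)$. By Theorem \ref{thm:gauss}a), there is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{eq:pilot}
\mathbb P\big[\|X_1-X\|^2>C_1L(\psi+t)\big]\le e^{-t}\qquad(t>0).
\end{equation}
Put $r_1^2=2C_1L\psi$, so that $1\le r_1/\sqrt k\le CL$.

Fix a maximal subset $\cN$ of $\cX_k$ whose points are more than $\sqrt k$ apart, and let $\cN_1=\cN\cap\mathbb B(X_1,2r_1)$. The balls of radius $\sqrt k/2$ about the points of $\cN_1$ are disjoint and lie in $\mathbb B(X_1,3r_1)$. By facts 1 and 2,
\[
|\cN_1|\le\binom{n-k}{k}\Big(\frac{6r_1}{\sqrt k}\Big)^{4k}\le\exp(kL+Ck\log L).
\]
Let $\Theta$ be the union of the balls of radius $\sqrt k$ about the points of $\cN_1$. Apply the estimator of Lemma \ref{lem:net} to $Y_2$, or return $X_1$ if $\cN_1$ is empty. The result lies in $\mathbb B(X_1,3r_1)$.

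If $\|X_1-X\|\le r_1$, then $X\in\Theta$ by the maximality of $\cN$. The risk conditional on $Y_1$ is then at most
\[
\frac{L}{L-1}\,(kL+Ck\log L)+k=kL+O(k\log L).
\]
If $\|X_1-X\|>r_1$, the squared error is at most $16\|X_1-X\|^2$. By (\ref{eq:pilot}), this event contributes at most $16(r_1^2+C_1L)e^{-\psi}=O(1)$ to the risk. Averaging the estimator over $\Xi'$ removes the randomization and does not increase the risk. The minimax risk is therefore at most $kL+O(k\log L)$. \qed

\end{document}
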